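# Minimal universal deformations of associative algebras in monoidal categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Makhlouf and Ştefan proved that the deformations of an algebra in a linear monoidal category, parametrized by cocommutative coalgebras, form a representable presheaf. We solve the corresponding problem *up to equivalence*, over any field and without finiteness, nilpotency or pointedness assumptions. Their universal deformation retracts onto an essentially unique minimal one. We describe both, and decide when the presheaf of equivalence classes is representable. We also determine which local bases occur, both in general and for finite-dimensional algebras over an algebraically closed field. In particular, over every field there is a rigid 68-dimensional algebra with $HH^2\ne0$.

## 1. Introduction

### Setting

Let $k$ be a field, $\mathcal M$ a $k$-linear monoidal category and $A$ an object. Put
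$$E=\mathcal M(A,A),\qquad V=\mathcal M(A^{\otimes2},A),\qquad W=\mathcal M(A^{\otimes3},A).$$
All coalgebras are cocommutative. Linear maps from a coalgebra $B$ to the hom-spaces of $\mathcal M$ are composed ($*$) and tensored by convolution [MS, §2]. A *$B$-multiplication* is a linear map $\nu:B\to V$ whose associator
$$Q(\nu)=\nu*(1\otimes\nu)-\nu*(\nu\otimes1)$$
vanishes. The group $G(B)$ of convolution-invertible maps $B\to E$ acts on the right by $\nu^g=g^{-1}*\nu*(g\otimes g)$.

A class $\mathcal T$ of coalgebras is *admissible* if it contains $k$ and is closed under homomorphic images and sums. We write $B^{\mathcal T}$ for the sum of the subcoalgebras of $B$ that lie in $\mathcal T$.

Fix $0\neq C\in\mathcal T$ and a $C$-multiplication $m$. A *deformation* of $m$ is a coalgebra map $\iota:C\to B$, with $B\in\mathcal T$, together with a $B$-multiplication $\nu$ such that $\nu\circ\iota=m$. Deformations form a presheaf $\mathscr D_m$ on the category of pairs $(B,\iota)$. We write $\nu\sim\nu^g$ when $g\circ\iota=1$.

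### Previous results

The main theorem of Makhlouf and Ştefan [MS, Theorem 4.7] says that $\mathscr D_m$ is representable. It gives no description of the representing coalgebra, and it ignores equivalence. They classify equivalence classes when $\iota$ is a square-zero extension [MS, Theorem 5.10]. They leave open the determination of the coalgebras generated by one-parameter families [MS, Examples 3.16 and 4.11].

Up to equivalence, the known results concern the infinitesimal neighbourhood of one algebra, that is, $C=k$ and $B$ connected. In that case a miniversal deformation exists if $\dim H^2<\infty$ [NR, Sc, FP]. Minimal models remove the finiteness assumption; see [Pr] for all characteristics. Residue field extensions are treated in [St], for finite-dimensional tangent spaces. I claim no novelty for this one-point case of Theorems A and B.

Concerning the bases that occur, Vakil [Va] used Mnëv's theorem [Mn] to show that many moduli spaces have all singularities of finite type over $\mathbb Z$, up to smooth factors ("Murphy's law"). For moduli of modules, see [KL]. I know of no such theorem for associative algebras.

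Gerstenhaber and Schack [GS] found rigid algebras with $HH^2\neq0$ in positive characteristic, the smallest of dimension 669. The survey [Gi, §4] records the characteristic zero case as open. Non-reduced components of the scheme of algebras are also the subject of [DS], which I could not consult, so I claim no priority for the bare existence of such examples.

### Results

A *point* of a coalgebra $B$ is a simple subcoalgebra $x$. Its dual $K_x=x^*$ is a finite field extension of $k$, and $x$ is *rational* if $K_x=k$. We have $B=\bigoplus_xB_x$, where $B_x$ is the irreducible component containing $x$.

Let $F(N)$ be the cofree cocommutative coalgebra on a vector space $N$, and $\Gamma(N)$ its component at $0$. Thus $\Gamma(k)=k[t]$ and $\Gamma(k^n)^*=k[[t_1,\dots,t_n]]$. For a linear map $f$ on a coalgebra, $\{f=0\}$ denotes the largest subcoalgebra killed by $f$.

Let $\pi:F(V)\to V$ be the canonical map and put $D=\{Q(\pi)=0\}$. Then $B$-multiplications are the same as coalgebra maps $B\to D$, and we identify the two. By Yoneda's lemma, $D^{\mathcal T}$ is the universal base of [MS]. Put $\bar C=m(C)\subseteq D$.

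A *morphism* of deformations $(B,\iota,\nu)\to(B',\iota',\nu')$ is a coalgebra map $\phi$ with $\phi\circ\iota=\iota'$ and $\nu'\circ\phi\sim\nu$. A deformation is *complete* if it receives a morphism from every deformation. It is *minimal* if all its endomorphisms are bijective.

**Theorem A.** *There are a subcoalgebra $\bar C\subseteq U\subseteq D$, a coalgebra retraction $r:D\to U$, and $h\in G(D)$ with $h|_U=1$, such that:*

1. *Every multiplication $\nu:B\to D$ satisfies $\nu=(r\circ\nu)^{h\circ\nu}$. So every deformation has an equivalent normal form $r\circ\nu$, natural in $(B,\iota)$.*
2. *Let $B'\subseteq B$ be any subcoalgebra, and suppose $\nu|_{B'}=\phi'^{\,g'}$ with $\phi':B'\to U$ and $g'\in G(B')$. Then $(\phi',g')$ extends to $\phi:B\to U$ and $g\in G(B)$ with $\nu=\phi^g$.*
3. *For every admissible $\mathcal T\ni C$, the deformation $U^{\mathcal T}$ is complete and minimal. It is a retract of every complete deformation, and it is the only complete minimal deformation up to isomorphism.*

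Here $C$ is arbitrary, $\iota$ need not be injective or infinitesimal, and residue fields may be inseparable.

A point $x$ of $D$ carries a multiplication $\nu_x\in V\otimes K_x$. Let $\mathsf Z^i_x,\mathsf B^i_x,\mathsf H^i_x$ be its Hochschild cocycles, coboundaries and cohomology. For a subcoalgebra $Y\subseteq D$ containing $x$, put
$$T_xY=\{z\in\mathsf Z_x^2:\nu_x+\epsilon z\text{ takes values in }Y\},\qquad \epsilon^2=0 .$$
If $x\not\subseteq Y$, put $T_xY=0$. For rational $x$, formula (3) in §5 defines the Kuranishi map $\kappa:\Gamma(\mathsf H^2_x)\to\mathsf H^3_x$. Put $\mathrm{Kur}_x=\{\kappa=0\}$.

**Theorem B.** *For every point $x$ of $U$ there is a vector space $N$ with $D_x\cong U_x\otimes\Gamma(N)$. If $x$ is rational, then*
$$D_x\cong\mathrm{Kur}_x\otimes\Gamma(\mathsf B^2_x),\qquad U_x\cong\mathrm{Kur}_x\otimes\Gamma(T_x\bar C\cap\mathsf B^2_x).$$

So $U$ is in general not a sum of classical miniversal bases. Proposition 4 uses this description to classify deformations up to equivalence along every inclusion of connected coalgebras.

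Call $(B,\iota)$ *infinitesimal* if every point of $B$ lies in $\iota(C)$.

**Theorem C.** *Let $\mathcal T$ be the class of all cocommutative coalgebras. If $V\neq0$, then $\mathscr D_m/{\sim}$ is not representable. Its restriction to infinitesimal pairs is representable if and only if, for every point $x$ of $\bar C$:*

* *(i) $T_xU\cap\mathsf B^2_x=0$;*
* *(ii) for each derivation $\delta\in\mathsf Z^1_x$, the multiplication over $U_x$ has a formal automorphism $1+\delta_1t+\delta_2t^2+\cdots$, with linear maps $\delta_i:U_x\to E$ and $\delta_1|_x=\delta$.*

For an ordinary $k$-algebra $A$, with corresponding point $x$, put $R_A=\mathrm{Kur}_x^*$. This is its miniversal deformation ring.

**Theorem D.**

1. *Every connected coalgebra is the coalgebra $\mathrm{Kur}_x$ of an algebra in some $k$-linear monoidal category.*
2. *Let $X$ be a scheme of finite type over $\mathbb Z$ and $o\in X(k)$. There is a finite-dimensional unital $k$-algebra $A$ whose deformation functor is pro-represented by $\widehat{\mathcal O}_{X_k,o}$. In particular $R_A\cong\widehat{\mathcal O}_{X_k,o}$.*
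3. *If $k$ is algebraically closed, every finite-dimensional $k$-algebra has a miniversal ring of this form.*

No smooth factor is needed in (2). With Theorem B, it gives Murphy's law over $k$ for the schemes $\mathrm{Alg}_n$ of associative structure constants.

**Corollary E.** *Over every field there is a 68-dimensional unital algebra with $R_A\cong k[y]/(y^2)$. It has $\dim HH^2(A,A)=1$, and all its deformations over $k[[t]]$ are trivial.*

Finally, let $B^{\rm arc}$ be the sum of the images of all coalgebra maps $k[t]\to B$. The two problems in [MS] ask for $F(V)_v^{\rm arc}$, where $v\in V$, and for $D_x^{\rm arc}$, where $x$ is rational. They also ask for a comparison of the two.

**Theorem F.** *Over any field,*
$$F(V)_v^{\rm arc}=F(V)_v\cong\Gamma(V),\qquad D_x^{\rm arc}\cong\mathrm{Kur}_x^{\rm arc}\otimes\Gamma(\mathsf B_x^2).$$
*For $v=\nu_x$, these subcoalgebras of $F(V)$ coincide if and only if every element of $V$ is associative. If $k$ is algebraically closed and $\dim\mathsf H_x^2<\infty$, then $\mathrm{Kur}_x^{\rm arc}$ is dual to the reduced ring $(\mathrm{Kur}_x^*)_{\rm red}$.*

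## 2. Preliminaries

We use the basic structure theory of cocommutative coalgebras [Sw]. The subcoalgebras of $B$ are its $B^*$-submodules, and *length* refers to this module structure. A coalgebra map sends points onto points and components into components.

A *test algebra* is a finite-dimensional commutative local $k$-algebra $(S,\mathfrak n)$, with any residue field. Let $B(S)$ be the set of coalgebra maps $S^*\to B$, or equivalently of continuous algebra maps $B^*\to S$.

Every coalgebra is the colimit of its subcoalgebras of the form $S^*$. So coalgebra maps $B\to B'$ are the same as natural maps $B(S)\to B'(S)$. Likewise, linear maps $f:B\to N$ are the same as natural maps $B(S)\to N\otimes S$, written $u\mapsto f(u)$. We have
$$(B\otimes B')(S)=B(S)\times B'(S),\qquad \Gamma(N)(S)=N\otimes\mathfrak n,$$
and $D(S)$ is the set of associative elements of $V\otimes S$.

**Lemma 1.**

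* *(a) For $B'\subseteq B$, the restriction $G(B)\to G(B')$ is surjective.*
* *(b) A coalgebra map is injective if it is injective on every subcoalgebra of length at most 2.*

*Proof.* (a) Extend linearly on the components that meet $B'$, and by $1$ on the others. The extension is invertible on the coradical, hence invertible by Takeuchi's lemma [Mo, Lemma 5.2.10].

(b) We may assume that the source is dual to a finite-dimensional algebra $S$. The image $S'\subseteq S$ of the dual map surjects onto every quotient of $S$ of length at most 2. So distinct maximal ideals of $S$ contract to distinct maximal ideals of $S'$, with the same residue fields. Hence $S'$ surjects onto $S/\operatorname{rad}S$ and contains all idempotents of $S$.

We may therefore assume that $(S,\mathfrak n)$ is local and $S=S'+\mathfrak n$. The image of $S'\cap\mathfrak n$ in $\mathfrak n/\mathfrak n^2$ is a subspace over the residue field. It lies in no hyperplane $I/\mathfrak n^2$, since $S'$ surjects onto $S/I$. So it is the whole space, and $S'=S$ because $\mathfrak n$ is nilpotent. ∎

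## 3. A slice through a given subcoalgebra

Fix a point $x$ of $D$. Put $K=K_x$ and $R=D_x^*$, a local ring with maximal ideal $\mathfrak m=(D_x/x)^*$. For a vector space $N$, write $N_K=N\otimes K=\operatorname{Hom}_k(x,N)$. Let $d$ be the Hochschild differential of $\nu_x$.

For $z\in\mathsf Z_x^2$, the element $\nu_x+\epsilon z\in D_x(K[\epsilon])$ is an algebra map $b\mapsto\bar b+\epsilon\,\partial_z(b)$ on $R$. The map $z\mapsto\partial_z$ is a $K$-linear bijection onto the continuous $k$-derivations $R\to K$. Let $\tau_z:x\to D_x$ be the linear map with transpose $\partial_z$. For linear $f:D_x\to N$, put $df(z)=f\circ\tau_z\in N_K$.

Let $u\in D_x(S)$, and let $J\subseteq\mathfrak n$ be an ideal with $\mathfrak nJ=0$. Then $u$ makes $J$ a $K$-vector space. For $\xi\in E\otimes J=E_K\otimes_KJ$ we have
$$u^{1+\xi}=u+d\xi,\qquad f(u^{1+\xi})=f(u)+df(d\xi).\tag{1}$$
The first identity is a direct expansion. For the second, let $j\in J$. Then $b\mapsto u(b)+\partial_z(b)j$ is a continuous algebra map $R\to S$, and the corresponding element of $V\otimes S$ is $u+z\otimes j$. Hence $f(u+z\otimes j)=f(u)+df(z)\otimes j$.

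Derivations need not detect all infinitesimal directions when $K/k$ is inseparable. So for a subcoalgebra $x\subseteq Y\subseteq D_x$ we use the $K$-vector space
$$P(Y)=\operatorname{Hom}_R(x,Y/x).$$
Evaluation identifies $P(Y)\otimes_Kx$ with the socle of $Y/x$. In particular, if $Y'\subseteq D_x$ has length 2, then $P(Y')$ is a line, and $Y'\subseteq Y$ if and only if $P(Y')\subseteq P(Y)$.

Since $\partial_z|_{\mathfrak m}$ is $R$-linear, reducing $\tau_z$ modulo $x$ defines a $K$-linear map $\rho:\mathsf Z_x^2\to P(D_x)$. It is bijective if $x$ is rational.

**Proposition 2.** *Let $x\subseteq Y\subseteq D_x$ be a subcoalgebra. There are a vector space $N$ and linear maps $f:D_x\to N$ and $\sigma:D_x\to\operatorname{Hom}(N,E)$ such that $U_x=\{f=0\}$ contains $Y$ and:*

* *(a) $\Phi(u,n)=u^{1+\sigma(u)n}$ defines an isomorphism $U_x\otimes\Gamma(N)\to D_x$;*
* *(b) $P(U_x)\cap\rho(\mathsf B_x^2)\subseteq P(Y)$.*

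*Proof.* Choose a $K$-subspace $\Xi\subseteq E_K$ on which $\rho d$ is injective and such that
$$P(Y)+\rho(\mathsf B_x^2)=P(Y)\oplus\rho d(\Xi).$$
Let $N$ be the $k$-span of a $K$-basis of $\Xi$, so that $\Xi=N_K$. Choose a $K$-linear map $\theta:P(D_x)\to\Xi$ that kills $P(Y)$ and satisfies $\theta\rho d|_\Xi=\mathrm{id}$.

The formula $p\otimes c\mapsto\theta(p)(c)$ defines a $k$-linear map from the socle $P(D_x)\otimes_Kx$ of $D_x/x$ to $N$. It vanishes on the intersection of this socle with $Y/x$. So it extends to a linear map on $D_x/x$ that kills $Y/x$. This gives $f$, with $f\circ p=\theta(p)$ for $p\in P(D_x)$. In particular
$$f(Y)=0,\qquad df\circ d|_\Xi=\mathrm{id}.\tag{2}$$
Let $\sigma$ be any linear map whose restriction to $x$ is the inclusion $N\to E_K$.

(b) Write an element of the intersection as $p=p'+\rho d\xi$, with $p'\in P(Y)$ and $\xi\in\Xi$. Then $0=f\circ p=\xi$.

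(a) We show that $U_x(S)\times(N\otimes\mathfrak n)\to D_x(S)$ is bijective, by induction on the length of $S$. If $S$ is a field, both sides equal $x(S)$. Otherwise choose an ideal $0\neq J\subseteq\mathfrak n$ with $\mathfrak nJ=0$. Let $v\in D_x(S)$, and let $(\bar u,\bar n)$ be the unique preimage of $v$ modulo $J$.

For a lift $n$ of $\bar n$, put $g_n=1+\tilde\sigma n$, where $\tilde\sigma$ is any lift of $\sigma(\bar u)$. This does not depend on $\tilde\sigma$, because $\mathfrak nJ=0$. The element $u_n=v^{g_n^{-1}}$ lifts $\bar u$. The preimages of $v$ are exactly the pairs $(u_n,n)$ with $f(u_n)=0$.

We have $f(u_n)\in N\otimes J$. For $\eta\in N\otimes J=\Xi\otimes_KJ$ we have $g_{n+\eta}=(1+\eta)g_n$. So (1) and (2) give
$$f(u_{n+\eta})=f(u_n)-\eta .$$
Hence exactly one lift $n$ has $f(u_n)=0$. ∎

The proof of (a) used only (2) and the value of $\sigma$ on $x$.

Write $\Phi^{-1}(v)=(u,n)$, and put $r_x(v)=u$ and $h_x(v)=1+\sigma(u)n$. Since $\Phi(u,0)=u$, this gives a retraction $r_x:D_x\to U_x$ and $h_x\in G(D_x)$, with $h_x|_{U_x}=1$ and $\mathrm{id}_{D_x}=r_x^{\,h_x}$.

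## 4. Proof of Theorem A

### Construction

For points $x,y$ of $D$, write $y\succeq x$ if $\nu_y^g:y\to D$ has image $x$ for some $g\in G(y)$. This relation is reflexive and transitive, and it implies $\dim y\ge\dim x$. If the dimensions are equal, then also $x\succeq y$, and we call $x$ and $y$ *isomorphic*.

Call $y$ *essential* if $y\succeq x$ implies $\dim x=\dim y$. This means that $\nu_y$ does not descend, up to isomorphism, to a smaller field. The property is invariant under isomorphism, and every point dominates an essential one.

Let $\Sigma$ consist of all points of $\bar C$, together with one representative of each isomorphism class of essential points that contains no point of $\bar C$. Every point dominates a member of $\Sigma$. For $x\in\Sigma$, apply Proposition 2 to $Y=x+(\bar C\cap D_x)$, and put
$$U=\bigoplus_{x\in\Sigma}U_x\supseteq\bar C.$$

On $D_x$, for $x\in\Sigma$, put $(r,h)=(r_x,h_x)$. For $y\notin\Sigma$, choose $x\in\Sigma$ and $g\in G(y)$ such that $\nu_y^g$ has image $x$. Extend $g$ to $G(D_y)$ by Lemma 1(a). Then $\alpha=(\mathrm{id}_{D_y})^g$ maps $D_y$ into $D_x$. On $D_y$ put
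$$r=r_x\circ\alpha,\qquad h=(h_x\circ\alpha)*g^{-1}.$$
We obtain $\mathrm{id}_D=r^h$. Composing with $\nu$ proves part 1.

For part 2, extend $g'$ to $g_1\in G(B)$ and put $\nu_1=\nu^{g_1^{-1}}$, so that $\nu_1|_{B'}=\phi'$. Then $\phi=r\circ\nu_1$ and $g=(h\circ\nu_1)*g_1$ have the required properties.

### Minimality

The argument is modelled on the uniqueness of injective hulls. Let $\mu:U\to D$ be the inclusion.

**Lemma 3.** *If $g\in G(U)$ and $g|_{\bar C}=1$, then $\psi=\mu^g:U\to D$ is injective.*

*Proof.* The map $\psi$ is the identity on $\bar C$. By Lemma 1(b) there are three kinds of subcoalgebra to check.

*A point $x$.* Either $x\subseteq\bar C$ or $x$ is essential. In both cases $\dim\psi(x)=\dim x$.

*A sum of two points $x\ne x'$.* Suppose $\psi(x)=\psi(x')$. Then $x$ and $x'$ are isomorphic, and they do not both lie in $\bar C$. This contradicts the choice of $\Sigma$.

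*A subcoalgebra $Y'\subseteq U_x$ of length 2.* Let $S=Y'^*$. Its maximal ideal $J$ has square zero and dimension 1 over $K=K_x$. Suppose $\psi|_{Y'}$ is not injective. Then the image $S'$ of its transpose is a proper subalgebra of $S$, and it surjects onto $K$ by the first case. So $S'\cap J$ is a proper $K$-subspace of $J$, hence zero. We may therefore identify $S$ with $K[\epsilon]$ and $S'$ with $K$. Then $\psi|_{Y'}\in V_K$.

Write $\mu|_{Y'}=\nu_x+\epsilon z$ and $g|_{Y'}=(1+\epsilon\xi)g_0$, with $g_0\in E_K^\times$. Then
$$\nu_x+\epsilon(z+d\xi)=(\psi|_{Y'})^{g_0^{-1}}\in V_K,$$
so $z\in\mathsf B_x^2$. Since $D_x^*\to S$ is surjective, $\rho(z)$ is nonzero, and it spans $P(Y')$. Proposition 2(b) now gives $Y'\subseteq x+(\bar C\cap D_x)$. As $Y'\neq x$, this forces $Y'\subseteq\bar C$, where $\psi$ is the identity. This is a contradiction. ∎

By Lemma 3, every endomorphism $\phi=\mu^g$ of the deformation $U$ is injective. On $\phi(U)\supseteq\bar C$ we have $\mu=(\phi^{-1})^{g\circ\phi^{-1}}$. By part 2, $\phi^{-1}$ extends to an endomorphism $\phi'$ of the deformation $U$. Now $\phi'\circ\phi=\mathrm{id}$ and $\phi'$ is injective, so $\phi$ is bijective.

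Let $\mathcal T\ni C$ be admissible. Then $\bar C\subseteq U^{\mathcal T}$, and every coalgebra map from a member of $\mathcal T$ to $U$ lands in $U^{\mathcal T}$. So $U^{\mathcal T}$ is complete, by part 1. By part 2, an endomorphism of $U^{\mathcal T}$ extends to one of $U$. The extension is an automorphism, so it maps $U^{\mathcal T}$ onto itself. Thus $U^{\mathcal T}$ is minimal.

If $B$ is complete, there are morphisms $U^{\mathcal T}\to B\to U^{\mathcal T}$. Their composite is an automorphism, so $U^{\mathcal T}$ is a retract of $B$. If $B$ is also minimal, the other composite is an automorphism too, and $B\cong U^{\mathcal T}$. ∎

## 5. Explicit equations: proof of Theorem B

The first assertion is Proposition 2(a). Now let $x$ be any rational point of $D$. We use Kuranishi's method, as in [NR]. Choose splittings
$$E=\mathsf Z_x^1\oplus L^1,\qquad V=\mathsf B_x^2\oplus\mathsf H_x^2\oplus L^2,\qquad W=\mathsf B_x^3\oplus\mathsf H_x^3\oplus L^3 .$$
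Let $s:V\to L^1$ and $s:W\to L^2$ invert $d$ on the coboundaries and vanish on the other summands. Let $p:W\to\mathsf H_x^3$ be the projection. For $\eta\in\mathsf H_x^2\otimes\mathfrak n$, define
$$a(\eta)=\eta-sQ(a(\eta)),\qquad\kappa(\eta)=pQ(a(\eta)).\tag{3}$$
The first equation has a unique solution in $V\otimes\mathfrak n$, because $Q$ is quadratic and $\mathfrak n$ is nilpotent.

Let $U^0\subseteq D_x$ be defined by $s(v-\nu_x)=0$. The proof of Proposition 2(a), with $\Xi=L^1$ and constant $\sigma$, gives an isomorphism
$$U^0\otimes\Gamma(L^1)\cong D_x,\qquad(u,n)\mapsto u^{1+n}.\tag{4}$$

We claim that $\eta\mapsto\nu_x+a(\eta)$ is an isomorphism $\mathrm{Kur}_x\to U^0$. An element of $U^0(S)$ has the form $\nu_x+a$, where $a\in(\mathsf H_x^2\oplus L^2)\otimes\mathfrak n$ and $da+Q(a)=0$. Let $\eta$ be the $\mathsf H_x^2$-component of $a$. Applying $s$ and $p$ gives $a=a(\eta)$ and $\kappa(\eta)=0$.

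Conversely, let $\kappa(\eta)=0$ and $a=a(\eta)$. Then
$$w:=Q(\nu_x+a)=Q(a)-dsQ(a)\in L^3\otimes\mathfrak n.$$
For any $v\in V\otimes S$, let $d_v$ be the Hochschild operator formed with $v$. We have $d_vQ(v)=0$, since each of the five bracketings of four letters occurs twice with opposite signs. Hence $dw=-d_aw$. As $d$ is injective on $L^3$, the condition $w\in L^3\otimes\mathfrak n^j$ implies $w\in L^3\otimes\mathfrak n^{j+1}$. So $w=0$, which proves the claim. Since $L^1\cong\mathsf B^2_x$, the formula for $D_x$ follows from (4).

Suppose now that $x\in\Sigma$, and let $\Xi$ and $f$ be the data defining $U_x$. Since $\rho$ is bijective,
$$\mathsf B_x^2=(T_x\bar C\cap\mathsf B_x^2)\oplus d\Xi .$$
Let $L^1=L'\oplus L''$ be the corresponding decomposition. By (2), $df\circ d:L''\to\Xi$ is bijective. So, by (1) and induction on the length of $S$, for each $u\in U^0(S)$ and $n'\in L'\otimes\mathfrak n$ there is exactly one $n''\in L''\otimes\mathfrak n$ with $f(u^{1+n'+n''})=0$. By (4), $U_x\cong U^0\otimes\Gamma(L')$. ∎

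For a connected coalgebra $B$, every $\nu:B\to D_x$ is thus uniquely of the form $(\nu_x+a(\eta_\nu))^{1+n_\nu}$. Here $\eta_\nu:B\to\mathsf H_x^2$ and $n_\nu:B\to L^1$ are linear maps that kill the group-like element, and $\kappa(\eta_\nu)=0$.

**Proposition 4.** *Let $\iota:C\subseteq B$ be an inclusion of connected coalgebras, and let $x$ be the point of $\bar C$. Then $\nu\mapsto\eta_\nu$ induces a bijection*
$$\mathscr D_m(B,\iota)/{\sim}\ \cong\ \{\eta:B\to\mathsf H^2_x\mid\eta|_C=\eta_m,\ \kappa(\eta)=0\}/{\approx}.$$
*Here $\eta\approx\eta'$ means that $\eta'=\eta_v$, where $v=(\nu_x+a(\eta))^{1+\delta}$ for some linear map $\delta:B/C\to\mathsf Z_x^1$.*

*Proof.* Surjectivity follows by extending $n_m$ linearly to $B$.

Let $\nu,\nu'$ be deformations with $U^0$-components $u,u'$. Since $n_\nu$ and $n_{\nu'}$ agree on $C$, we have $\nu\sim\nu'$ if and only if $u'=u^{1+\gamma}$ for some $\gamma$ vanishing on $C$.

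Given such a $\gamma$, solve $n=-\mathrm{pr}_{L^1}(\gamma+\gamma*n)$ by iteration. Then $(1+\gamma)*(1+n)=1+\delta$ with $\delta:B/C\to\mathsf Z_x^1$, and $u^{1+\delta}=u'^{\,1+n}$. So $\eta_\nu\approx\eta_{\nu'}$.

Conversely, suppose $u^{1+\delta}=u'^{\,1+n}$ with $\delta|_C=0$. Uniqueness in (4) gives $n|_C=0$, so $u\sim u'$. ∎

## 6. Proof of Theorem C

A deformation that represents $\mathscr D_m/{\sim}$ is complete and has only the identity endomorphism, so it is isomorphic to $U$. Hence representability is equivalent to:

$(\ast)$ *Equivalent deformations with values in $U$ are equal.*

The same holds for infinitesimal pairs, with $U$ replaced by $U'=\bigoplus_{x\subseteq\bar C}U_x$. Indeed, $U'$ is complete for these pairs because $r(D_x)=U_x$ for $x\subseteq\bar C$. It is minimal because its endomorphisms extend to $U$ by the identity.

**All pairs.** The zero multiplication is a rational point isomorphic to no other point, so it belongs to $\Sigma$. Its differential vanishes, so $U_0=D_0$. Take $0\neq v\in V$ and $S=k[\epsilon,\epsilon']/(\epsilon^2,\epsilon'^2)$. The multiplications $\epsilon v$ and $(\epsilon v)^{1+\epsilon'}=(1+\epsilon')\epsilon v$ are distinct. Together with $m$, they give two deformations over $C\oplus S^*$ that violate $(\ast)$.

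**Infinitesimal pairs: necessity.** Assume $(\ast)$. For a point $x\subseteq\bar C$, put
$$B=U'\otimes k[t],\qquad B'=U'\otimes1+x\otimes\langle1,t\rangle,$$
and note that $x\otimes\langle1,t\rangle=K_x[\epsilon]^*$. Let $q:B\to U'$ be the projection. For $\xi\in E\otimes K_x$, let $g_\xi\in G(B')$ be $1$ on $U'\otimes1$ and $1+\epsilon\xi$ on $K_x[\epsilon]^*$.

If $d\xi\in T_xU$, then $(q|_{B'})^{g_\xi}$ takes values in $U'$. By $(\ast)$ it equals $q|_{B'}$, so $d\xi=0$. This is (i).

If $\delta\in\mathsf Z_x^1$, then $g_\delta$ fixes $q|_{B'}$. By Theorem A(2), $q=\phi^\gamma$, where $\phi:B\to U'$ extends $q|_{B'}$ and $\gamma$ extends $g_\delta$. By $(\ast)$, $\phi=q$. The restriction of $\gamma$ to $U_x\otimes k[t]$ is the automorphism required in (ii).

**Infinitesimal pairs: sufficiency.** Restrict two equivalent deformations to a subcoalgebra $S^*$ of the base, with $S$ a test algebra. Its point lies in $\iota(C)$. So we obtain $u,v\in U_x(S)$ with $v=u^g$ and $g\equiv1\bmod\mathfrak n$. We must show that $u=v$.

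Suppose $g\equiv1\bmod\mathfrak n^j$, and write $g\equiv1+\xi\bmod\mathfrak n^{j+1}$. By (1), $df(d\xi)=0$. Since $\ker df=T_xU$, condition (i) gives $d\xi=0$. So $\xi=\sum_i\delta^{(i)}\otimes s_i$, with $\delta^{(i)}\in\mathsf Z_x^1$ and $s_i\in\mathfrak n^j$.

Evaluate the automorphism given by (ii) for $\delta^{(i)}$ at $u$ and $t=s_i$. This gives an automorphism of $u$ congruent to $1+\delta^{(i)}\otimes s_i$ modulo $\mathfrak n^{j+1}$. Multiplying $g$ on the left by the inverses of these automorphisms, we keep $v=u^g$ and obtain $g\equiv1\bmod\mathfrak n^{j+1}$. After finitely many steps $g=1$, so $u=v$. ∎

## 7. Proof of Theorem D and Corollary E

### Arbitrary connected coalgebras

Let $X$ be a connected coalgebra with group-like element $m$. Define a nonsymmetric operad by $\mathcal O(1)=k$, $\mathcal O(2)=X$, $\mathcal O(3)=X\otimes X$, and $\mathcal O(n)=0$ otherwise, with
$$a\circ_1b=a\otimes b,\qquad a\circ_2b=\varepsilon(a)\Delta(b)\qquad(a,b\in X).$$
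The axioms hold because all composites of three operations of arity at least 2 vanish. Let $\mathcal M$ be the associated linear monoidal category, so that $\mathcal M(A^{\otimes n},A)=\mathcal O(n)$.

An element $v\in X\otimes S$ is associative if and only if $v\otimes v=\varepsilon(v)\Delta(v)$. If $v$ lifts $m$, this says that $v/\varepsilon(v)$ is group-like, that is, lies in $X(S)$. The action is $v^g=gv$. So $X$ represents $\mathscr D_m/{\sim}$ on connected coalgebras. By §6 and Theorem B, $X\cong U'\cong\mathrm{Kur}_x$, where $x$ is the point defined by $m$. This proves part 1.

### Algebras from incidence structures

For part 2 we combine the lifting of idempotents, as in [Sa], with von Staudt's construction, as in [Mn, Va]. Our algebras are one-point extensions of star-shaped algebras with zero relations, like those mentioned in [KL].

In the rest of this section, test algebras have residue field $k$. By Theorems A(2) and B, $R_A$ is a hull in Schlessinger's sense. Hulls are unique [Sc, Proposition 2.9], so any ring that pro-represents the deformation functor is isomorphic to $R_A$.

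Let $\mathcal P$ and $\mathcal L$ be finite sets and $I\subseteq\mathcal P\times\mathcal L$. A *realization* over $S$ consists of vectors $v_p\in S^3$ and covectors $\lambda_\ell$, all nonzero modulo $\mathfrak n$, such that $\lambda_\ell(v_p)=0$ for $(p,\ell)\in I$. Nothing else is required. In particular, different labels may give the same point or line.

Define an $S$-free algebra $\mathcal A=\mathcal A(v,\lambda)$ as follows. Its basis consists of orthogonal idempotents $e_i$ with sum 1, indexed by $i\in\{\alpha,\omega\}\sqcup\mathcal P\sqcup\mathcal L$, and the elements in this table.

| Basis elements | Component |
|---|---|
| $a_p$ | $e_\alpha\mathcal Ae_p$ |
| $b_p$ | $e_p\mathcal Ae_\omega$ |
| $c_\ell$ | $e_\omega\mathcal Ae_\ell$ |
| $w_1,w_2,w_3$ | $e_\alpha\mathcal Ae_\omega=S^3$ |
| $y_{p\ell}$, for $(p,\ell)\notin I$ | $e_p\mathcal Ae_\ell$ |
| $z_\ell$ | $e_\alpha\mathcal Ae_\ell$ |

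Put $y_{p\ell}=0$ for $(p,\ell)\in I$. The remaining products are
$$a_pb_p=v_p,\qquad wc_\ell=\lambda_\ell(w)z_\ell,\qquad b_pc_\ell=y_{p\ell},\qquad a_py_{p\ell}=\lambda_\ell(v_p)z_\ell .\tag{5}$$
The only composable triples from the table are $(a_p,b_p,c_\ell)$, so $\mathcal A$ is associative. Its rank is
$$5+3|\mathcal P|+3|\mathcal L|+|\mathcal P||\mathcal L|-|I|.\tag{6}$$

Fix a realization $(\bar v,\bar\lambda)$ over $k$ in which four specified points are the standard projective frame. A *framed lift* over $S$ is a family of points and lines of $\mathbb P^2_S$ that lifts the given one, satisfies the incidences $I$, and keeps these four points standard.

**Lemma 5.** *Equivalence classes of deformations of $A=\mathcal A(\bar v,\bar\lambda)$ over $S$ correspond naturally and bijectively to framed lifts.*

*Proof.* Let $\tilde A$ be a deformation. Lift $1$ to an idempotent. Left and right multiplication by it are idempotent operators congruent to the identity, so it is the identity element of $\tilde A$.

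Lift the $e_i$ to orthogonal idempotents with sum 1. The components $e_i\tilde Ae_j$ are direct summands of a free $S$-module, so they are free of the same ranks as in $A$. Lift $a_p,b_p,c_\ell,w_i,z_\ell$ inside their components, and put $y_{p\ell}=b_pc_\ell$. This product is zero for $(p,\ell)\in I$, because its component is zero. We have thus lifted the basis of $A$.

The first two formulas in (5) now define $v$ and $\lambda$. Associativity gives the last formula and the incidences. So $\tilde A$ is equivalent to $\mathcal A(v,\lambda)$ for a realization lifting $(\bar v,\bar\lambda)$.

Let $H$ be the group of elements of $GL_3(S)\times(S^\times)^{\mathcal P\sqcup\mathcal L}$ congruent to 1. It acts on these realizations by change of coordinates and rescaling. Realizations in one orbit give equivalent deformations: change the basis $w_i$ and rescale the $a_p$ and $z_\ell$.

Conversely, let $\varphi:\mathcal A(v,\lambda)\to\mathcal A(v',\lambda')$ be an equivalence. The element $q=\sum e_i\varphi(e_i)$ is congruent to 1 and satisfies $q\varphi(e_i)=e_iq$. After conjugating by $q$, we may assume that $\varphi$ fixes each $e_i$. It then acts by a matrix on the $w_i$, and by scalars on $a_p,b_p,c_\ell,z_\ell$. By the first two formulas in (5), the two realizations lie in one $H$-orbit.

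Finally, $PGL_3(S)$ acts simply transitively on frames, so the $H$-orbits correspond to the framed lifts. ∎

### Proof of part 2

We may take $X=\operatorname{Spec}\Lambda$. The ring $\Lambda$ has a finite presentation with generators $t_0=0$, $t_1=1$, $t_2,\dots,t_n$ and relations of the form
$$t_d=t_at_c+t_b .$$
To obtain it, write each relation as an equality of polynomials with nonnegative coefficients, and name every intermediate sum and product. Let $\bar t_i\in k$ be the coordinates of $o$.

Start with the frame $T_0=(0,0)$, $T_1=(1,1)$, $\infty_h=[1:0:0]$, $\infty_v=[0:1:0]$. Over $S$, two points with distinct reductions lie on a unique line. So adding their join $\vee$ as a new label, with just these two incidences, does not change the set of framed lifts. The same holds for the meet $\wedge$ of two lines with distinct reductions.

Add the diagonal $T_0\vee T_1$ and the line at infinity $\ell_\infty=\infty_h\vee\infty_v$. For $i\ge2$, add the point $T_i=(\bar t_i,\bar t_i)$, with the diagonal as its only prescribed incidence. Its lifts are the points $(t_i,t_i)$, where $t_i\in S$ is any lift of $\bar t_i$.

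For each relation, construct the required points and line by
$$(t_i,t_j)=(T_i\vee\infty_v)\wedge(T_j\vee\infty_h),\qquad \ell_{ab}=\big((T_0\vee(1,t_a))\wedge\ell_\infty\big)\vee(0,t_b).$$
Each operation involves elements with distinct reductions, whatever the values $\bar t_i$. The line $\ell_{ab}$ has slope $t_a$ and intercept $t_b$. Impose one more incidence, between $(t_c,t_d)$ and $\ell_{ab}$. It holds exactly when $t_d=t_at_c+t_b$.

The framed lifts are therefore the ring maps $\Lambda\to S$ that lift $o$. This functor is pro-represented by $\widehat{\mathcal O}_{X_k,o}$, and Lemma 5 completes the proof. ∎

### Proof of part 3

Let $m\in\mathrm{Alg}_n(k)$ and $\beta=\dim\mathsf B^2_m$. Choose $\beta$ structure constants $f=(f_1,\dots,f_\beta)$ that restrict to an isomorphism $\mathsf B^2_m\to k^\beta$.

The differential at $g$ of the orbit map $g\mapsto m^g$ has image $\mathsf B^2_{m^g}$, of dimension $\beta$. So the map $GL_n\to\mathbb A^\beta$, $g\mapsto f(m^g)$, is smooth at $g$ exactly when $f$ is bijective on $\mathsf B^2_{m^g}$. Its smooth locus contains $1$, so the image of that locus is a nonempty open set. This image contains a point $c$ whose coordinates are algebraic over the prime field.

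Replacing $m$ by a suitable $m^g$, we may assume that $f(m)=c$ and $V=\mathsf B_m^2\oplus\ker f$. Take $\mathsf H^2\oplus L^2=\ker f$ in §5. Then $R_A=(U^0)^*$ is the completed local ring at $m$ of $\mathrm{Alg}_{n,k}\cap\{f=c\}$.

Prime fields are perfect, so there are polynomials $p_i\in\mathbb Z[T]$ having $c_i$ as a simple root in $k$. Take for $X$ the closed subscheme of $\mathrm{Alg}_n$ defined by the equations $p_i(f_i)=0$, and take $o=m$. ∎

### Proof of Corollary E

Take the seven points $T_0,T_1,\infty_h,\infty_v,P,P',P''$ and six lines, with the following sets of incident points:
$$\{T_0,T_1,P\},\quad\{P,\infty_h,P'\},\quad\{T_1,\infty_v,P'\},$$
$$\{P,\infty_v,P''\},\quad\{T_0,\infty_h,P''\},\quad\{T_0,P',P''\}.$$
Over $k$, put $P=P''=(0,0)$ and $P'=(1,0)$. Each line is the join of its first two points, which are distinct.

In a framed lift, the first five lines force $P=(y,y)$, $P'=(1,y)$ and $P''=(y,0)$, with $y\in\mathfrak n$ arbitrary. The sixth line passes through the origin with slope $y$, and it contains $P''$ exactly when $y^2=0$.

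By Lemma 5, $R_A=k[y]/(y^2)$, and so $\dim HH^2(A,A)=1$. By (6), $\dim A=5+21+18+42-18=68$.

By Theorem A, a deformation over $k[[t]]$ is equivalent to one induced by an algebra map $k[y]/(y^2)\to k[[t]]$. Such a map kills $y$, so the deformation is trivial. ∎

## 8. Proof of Theorem F

First, no nonzero $f\in k[[t_1,\dots,t_n]]$ vanishes on all arcs. Write $f=\sum_{j\ge j_0}f_jt_n^j$ with $f_{j_0}\neq0$. By induction, $f_{j_0}$ has finite order $e$ on some arc in the first $n-1$ variables. Put $t_n=t^{e+1}$. The term $j_0$ then has strictly smaller order than all the others, so $f$ does not vanish on this arc.

Hence $\Gamma(k^n)^{\rm arc}=\Gamma(k^n)$. Taking unions gives $\Gamma(N)^{\rm arc}=\Gamma(N)$ for every $N$. Translation identifies $F(V)_v$ with $\Gamma(V)$, which proves the first formula.

Next, $(B\otimes\Gamma(N))^{\rm arc}=B^{\rm arc}\otimes\Gamma(N)$ for every $B$. The inclusion $\subseteq$ follows by projecting an arc to $B$. For the other inclusion, the right side is a sum of images of $k[t]\otimes\Gamma(N)=\Gamma(k\oplus N)$, which is spanned by arcs. With the formula for $D_x$ proved in §5, this gives the second formula.

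If $D_x^{\rm arc}=F(V)_{\nu_x}$, then $\nu_x+tw$ is associative for every $w\in V$. The coefficient of $t^2$ gives $Q(w)=0$. Conversely, if $Q$ vanishes on $V$, then so does its polarization. Hence $Q$ vanishes on every $V\otimes S$, and $D=F(V)$.

Finally, let $k$ be algebraically closed and $\dim\mathsf H_x^2<\infty$. Then $R=\mathrm{Kur}_x^*$ is a complete Noetherian local ring. The annihilator of $\mathrm{Kur}_x^{\rm arc}$ is the intersection of the kernels of all local $k$-algebra maps $R\to k[[t]]$. It contains the nilradical and no unit.

Let $b$ be a non-nilpotent nonunit, and let $\mathfrak p$ be a prime that is maximal among those not containing $b$. Then $(R/\mathfrak p)[1/b]$ is a field. A Noetherian domain with this property has dimension at most one (Artin–Tate), so $\dim R/\mathfrak p=1$. The normalization of this complete domain is finite over it. It is therefore a complete discrete valuation ring with residue field $k$, hence isomorphic to $k[[t]]$. This gives an arc on which $b$ does not vanish. So the annihilator is the nilradical. ∎
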